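\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Go}{\mathcal G}
\newcommand{\Or}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\zetam}{\zeta^{\mathfrak m}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\sv}{\mathrm{sv}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
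\title[Rationalized associators]{Rationalized associators and quantum $6j$-symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Lanina, Novokhatnii, Sleptsov and Stepanov that quantum $6j$-symbols are obtained from classical ones by applying the part of Drinfeld's associator which involves only even zeta values. The result holds for every simple Lie algebra, and with arbitrary multiplicities. In the multiplicity-free case we also determine what the remaining multiple zeta values contribute.
\end{abstract}
\maketitle

\section{Introduction}
Our purpose is to prove a formula which expresses the $6j$-symbols of a quantum group in terms of those of the underlying Lie algebra. It involves Drinfeld's associator, which is defined from the equation
\begin{equation}\label{KZ}
{dG\over dz}=\Big({A\over z}+{B\over z-1}\Big)G
\end{equation}
in two non-commuting variables $A,B$. If $G_0,G_1$ are the solutions on $(0,1)$ which behave like $z^A$ at $0$ and like $(1-z)^B$ at $1$, the associator is
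\begin{equation}\label{Zdef}
Z(A,B)=G_1^{-1}G_0=1-\zeta(2)[A,B]-\zeta(3)\big([A,[A,B]]+[B,[A,B]]\big)+\ldots
\end{equation}
Its coefficients are multiple zeta values. Write them as polynomials in a set of generators $\zeta(2),\zeta(3),\zeta(5),\zeta(7),\zeta(3,5),\ldots$, and discard every monomial which is not a power of $\zeta(2)$. The result is the \emph{rationalized associator} $Z_{\Q}(A,B)$.

Now let $\g$ be a simple Lie algebra, with Casimir tensor $t\in\g\otimes\g$. A tensor product of three irreducible $\g$-modules can be decomposed starting from the left or from the right. The two decompositions are related by the Racah matrix $U$, whose entries are the (normalized) $6j$-symbols. The quantum group $U_q\g$ gives a matrix $U_q$ in the same way. On the basis of a number of examples, Lanina, Novokhatnii, Sleptsov and Stepanov (\cite{LNSS}, Conjecture 3.1) conjectured the formula
\begin{equation}\label{conj}
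U_q=U\cdot Z_{\Q}(\hbar t_{12},\hbar t_{23})\ ,\qquad q=e^{\pi i\hbar}\ .
\end{equation}

The following facts were previously known.
\begin{enumerate}
\item By a theorem of Drinfeld \cite{Dr1,Dr2}, $U_q$ and $U\cdot Z$ agree up to a change of basis in the multiplicity spaces. This change of basis is not explicit, and is non-trivial even when the multiplicities are equal to one.
\item For $\ssl_2$, the connection matrices of $(\ref{KZ})$ and the structure constants of the corresponding conformal field theory involve products of gamma functions \cite{TK,ZF}. Mukhin and Varchenko \cite{MV} made a related prediction for Selberg integrals attached to spaces of multiplicity one.
\end{enumerate}
The content of $(\ref{conj})$ is that rationalization removes the change of basis in (1).

\subsection{Contents}
Our main result is the following (Theorem \ref{thmeven} and Corollary \ref{corconj}).

\begin{thm}\label{thmA}
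Let $\g$ be any simple Lie algebra, and choose orthonormal bases of all its multiplicity spaces. There is exactly one way to deform them into orthonormal bases of the multiplicity spaces of $U_q\g$ so that $(\ref{conj})$ holds for all triples of irreducible modules.
\end{thm}

Each $6j$-symbol involves four multiplicity spaces. Call it \emph{multiplicity-free} if all four have dimension one; the other entries of the same Racah matrix are allowed to have multiplicities. A unit vector in a line has only one deformation of unit length. Thus $(\ref{conj})$ holds for every multiplicity-free symbol in its usual normalization, with no choices to be made. For these symbols we can also describe the terms which were discarded.

\begin{thm}\label{thmB}
A multiplicity-free entry of $U\cdot Z(\hbar t_{12},\hbar t_{23})$ is equal to the corresponding entry of $U_q$ multiplied by
\begin{equation}\label{oddfactor}
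\exp\Big(\sum_{k\geq 3\ \mathrm{odd}}c_k\,\zeta(k)\,\hbar^k\Big)\ ,\qquad c_k\in\Q\ .
\end{equation}
Each $c_k$ is a signed sum of four terms, one for each multiplicity space. If $\g=\ssl_N$, then $(\ref{oddfactor})$ is a finite product
$$\prod_{m\geq1}\Big({\Gamma(1-m\hbar)\over\Gamma(1+m\hbar)}\Big)^{e_m/2}\ ,\qquad e_m\in\Z\ .$$
\end{thm}

In particular, only single zeta values occur in such an entry, to all orders in $\hbar$. Here is an example for $\ssl_N$, with $d\geq 2$ and $[n]=\sin(\pi n\hbar)/\sin(\pi\hbar)$ (see \S\ref{sectExamples}):
\begin{eqnarray}
U &:& \sqrt{d-1\over 2d} \nonumber\\
U\cdot Z &:& \sqrt{d-1\over 2d}\ \ {\Gamma(1-2\hbar)\,\Gamma(1+d\hbar)\over\Gamma(1-\hbar)\,\Gamma(1+(d-1)\hbar)}\nonumber\\
U\cdot Z_{\Q} &:& \sqrt{[d-1]\over[2]\,[d]}\ .\nonumber
\end{eqnarray}

\subsection{Rationalization}
The recipe for $Z_{\Q}$ needs some care, for two reasons. First, the generators listed above are not known to be algebraically independent. We therefore apply the recipe to motivic multiple zeta values, for which the structure of the algebra is known \cite{BrMT}. Secondly, the result depends on the choice of generators from weight $8$ onwards. Theorem \ref{thmA} holds for every choice. The choice has no effect on multiplicity-free symbols, but it does affect the others (Proposition \ref{propambiguous}), so the deformed bases in Theorem \ref{thmA} necessarily depend on it.

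The only property of $Z_{\Q}$ needed for Theorem \ref{thmA} is that it is an \emph{even} associator. An even associator acts by orthogonal matrices, and the orthogonal part of Drinfeld's change of basis turns out to be unique. Polar decompositions of twists are familiar from the theory of compact quantum groups (see \cite{NT}). Theorem \ref{thmB} is proved by computing the action of the motivic Galois group. The resulting separation of even and odd zeta values resembles the one found for open superstring amplitudes in \cite{SS,DR}, and for the metabelian quotient of an associator in \cite{Dr2,En}.
\\

In \S2 we recall Racah matrices and Drinfeld's theorems. Even associators are treated in \S3, which makes no use of motives. In \S4 we define rationalizations, and prove Theorem \ref{thmA} and the first part of Theorem \ref{thmB}. The gamma products for $\ssl_N$ and some examples are in \S5.

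\subsubsection{Conventions}
We set $h=2\pi i\hbar$, so that $q=e^{h/2}$. Identities are between formal power series in $h$ or $\hbar$. All bilinear forms are extended bilinearly to $\C[[h]]$, and $x^T$ denotes the transpose of an operator $x$.

\section{Generalities on Racah matrices and associators}
A general reference for this section is \cite{Ka}, Chapters XVII--XIX.

\subsection{Multiplicity spaces}\label{sectmult}
Let $\g$ be a split simple Lie algebra over $\Q$. Normalize its invariant form so that the short roots have squared length $2$, and let $t\in\g\otimes\g$ be the inverse form. For a dominant weight $\lambda$, let $V_\lambda$ be the irreducible module with highest weight $\lambda$. It has a positive definite symmetric form for which the Chevalley generators satisfy $E_i^T=F_i$ and $H_i^T=H_i$. Tensor products are given the product form. The operator $t$ is symmetric on $V_\lambda\otimes V_\mu$, and is a scalar on each isotypic component.

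The multiplicity space
$$M(\lambda,\mu;\nu)=\Hom_{\g}(V_\nu,V_\lambda\otimes V_\mu)$$
has a positive definite form, defined by $f^Tf'=\langle f,f'\rangle\,\mathrm{id}$. The same is true of
$$E=E(\lambda_1,\lambda_2,\lambda_3;\lambda)=\Hom_{\g}(V_\lambda,V_{\lambda_1}\otimes V_{\lambda_2}\otimes V_{\lambda_3})\ .$$
Composition of morphisms gives isometries $E_L\cong E\cong E_R$, where
\begin{eqnarray}
E_L&=&\bigoplus_\mu M(\lambda_1,\lambda_2;\mu)\otimes M(\mu,\lambda_3;\lambda)\ ,\label{ELR}\\
E_R&=&\bigoplus_\nu M(\lambda_2,\lambda_3;\nu)\otimes M(\lambda_1,\nu;\lambda)\nonumber
\end{eqnarray}
are orthogonal direct sums. We call their summands the left and right \emph{blocks}. The operator $t_{12}$ is a scalar on each left block, and $t_{23}$ is a scalar on each right block. The \emph{Racah matrix} is the isometry $U:E_L\rightarrow E_R$.

Let $U_q\g$ be the Drinfeld--Jimbo algebra over $\Q[[h]]$, with the coproduct
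$$\Delta X=X\otimes q^{d_iH_i/2}+q^{-d_iH_i/2}\otimes X\qquad\hbox{for } X=E_i,F_i\ ,$$
where $2d_i$ is the squared length of the $i$th simple root. The anti-automorphism which exchanges $E_i$ and $F_i$ and fixes $H_i$ respects this coproduct, so the preceding definitions make sense for $U_q\g$. They give free $\Q[[h]]$-modules $M_q(\lambda,\mu;\nu)$ with symmetric forms, which reduce to $M(\lambda,\mu;\nu)$ modulo $h$, and an isometry between the quantum analogues of $E_L$ and $E_R$.

\subsection{Frames and gauge transformations}
\begin{defn}
A \emph{frame} is a family $b$ of $\C[[h]]$-linear isomorphisms
$$b:M(\lambda,\mu;\nu)\otimes_{\Q}\C[[h]]\longrightarrow M_q(\lambda,\mu;\nu)\otimes_{\Q[[h]]}\C[[h]]\ ,$$
one for each triple $(\lambda,\mu;\nu)$, which are the identity modulo $h$. It is \emph{orthonormal} if they are all isometries.
\end{defn}

Orthonormal frames exist, since any frame $b$ can be replaced by $b\,(b^Tb)^{-1/2}$. To give an orthonormal frame is the same as to deform given orthonormal bases of the spaces $M$ into orthonormal bases of the spaces $M_q$.

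A frame turns the quantum Racah isometry into a map $U_q^b:E_L\otimes\C[[h]]\rightarrow E_R\otimes\C[[h]]$. Identifying $E$ with $E_L$, define an operator $\Phi_b$ on $E\otimes\C[[h]]$ by
\begin{equation}\label{Phib}
U^b_q=U\cdot\Phi_b\ .
\end{equation}
If $b$ is orthonormal, then $\Phi_b$ is orthogonal.

In order to treat all spaces $E$ at once, set
$$C^n=\prod_{\lambda_1,\ldots,\lambda_n}\End_{\g}(V_{\lambda_1}\otimes\ldots\otimes V_{\lambda_n})\otimes\C\ .$$
An element of $C^1$ is a family of scalars $u_\lambda$. An element of $C^2$ is a family of operators on the spaces $M$, and an element of $C^3$ is a family of operators on the spaces $E$. Thus $\Phi_b\in1+hC^3[[h]]$.

\begin{defn}
A \emph{gauge transformation} is an element $J\in1+hC^2[[h]]$. Let $J_L$ and $J_R$ be the operators on $E$ which act by $J\otimes J$ on every left block and on every right block, respectively. For $\Phi\in1+hC^3[[h]]$, set
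$$J\cdot\Phi=J_R\,\Phi\,J_L^{-1}\ .$$
\end{defn}

This defines a left action of the group of gauge transformations. The frames form a torsor under the same group, and by $(\ref{Phib})$,
\begin{equation}\label{changeframe}
\Phi_{bJ^{-1}}=J\cdot\Phi_b\ .
\end{equation}
For $u\in1+hC^1[[h]]$, let $\partial u$ be the gauge transformation which acts on $M(\lambda,\mu;\nu)$ by the scalar $u_\lambda u_\mu/u_\nu$. It is central. It fixes every $\Phi$, because $(\partial u)_L$ and $(\partial u)_R$ are both equal to the scalar $u_{\lambda_1}u_{\lambda_2}u_{\lambda_3}/u_\lambda$.

\subsection{Rigidity}
The space $C^n$ consists of the natural endomorphisms of the $n$-fold tensor product functor. It is therefore a term of a complex, whose first differentials are, in the usual notation,
$$du=u^{2}-u^{12}+u^{1}\ ,\qquad dj=(j^{2,3}+j^{1,23})-(j^{1,2}+j^{12,3})\ .$$
Here $j^{1,2}+j^{12,3}$ acts by $j\otimes1+1\otimes j$ on every left block, and $j^{2,3}+j^{1,23}$ does so on every right block. The next lemma is standard (\cite{Dr1}, Proposition 2.2, and \cite{ENO}, \S7).

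\begin{lem}\label{lemcohom}
i). Every $2$-cocycle in $C^\bullet$ is a coboundary.

ii). Let $\psi\in(U\g^{\otimes3})^{\g}$ be a cocycle whose antisymmetrization vanishes. Then $\psi=dj$ for some $j\in(U\g^{\otimes2})^{\g}$.
\end{lem}
\begin{proof}
Let $G$ be the simply connected complex group with Lie algebra $\g\otimes\C$. By the Peter--Weyl theorem, $C^n$ is the space of conjugation-invariant linear forms on $\Or(G)^{\otimes n}$. The differential is dual to that of the bar complex of the algebra $\Or(G)$, augmented by evaluation at $1$. Since $G$ is smooth, this bar complex has homology $\Lambda^n\g^\vee\otimes\C$. Its terms are semisimple $G$-modules, so $H^n(C^\bullet)=(\Lambda^n\g)^{\g}\otimes\C$. An invariant bilinear form on $\g$ is symmetric, so this vanishes for $n=2$, which proves $i)$.

By \cite{Dr1}, Proposition 2.2, antisymmetrization identifies the cohomology of the complex $U\g^{\otimes\bullet}$ with $\Lambda^\bullet\g$. Its terms are semisimple $\g$-modules, so we can pass to invariants. This gives $ii)$.
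\end{proof}

\begin{cor}\label{corrigid}
Let $\Phi\in1+hC^3[[h]]$. If $J\cdot\Phi=\Phi$, then $J=\partial u$ for some $u$.
\end{cor}
\begin{proof}
Suppose that $J\equiv1+h^nj$ modulo $h^{n+1}$, where $n\geq1$. Then $J\cdot\Phi\equiv\Phi+h^ndj$, so $dj=0$, and $j=dv$ by Lemma \ref{lemcohom}. The gauge transformation $J\,\partial(1+h^nv)^{-1}$ still fixes $\Phi$, and is congruent to $1$ modulo $h^{n+1}$. Repeat the argument. The product of the factors $1+h^nv$ converges to the required $u$.
\end{proof}

\subsection{Associators}
By an \emph{associator} we mean a group-like series $\Phi(A,B)$ which satisfies Drinfeld's equations \cite{Dr2}, normalized so that $\Phi=1+{1\over24}[A,B]+\ldots$. The basic example is $Z(A/2\pi i,B/2\pi i)$. An associator is \emph{even} if $\Phi(-A,-B)=\Phi(A,B)$. Since $\log\Phi$ is a Lie series with no linear term, $\Phi$ is unchanged when scalars are added to its arguments. We write
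$$\Phi_{\g}=\Phi(ht_{12},ht_{23})\ \in\ 1+hC^3[[h]]\ .$$

\begin{thm}[Drinfeld]\label{thmDrinfeld}
For every associator $\Phi$ with complex coefficients, there exists a frame $b$ such that $\Phi_b=\Phi_{\g}$.
\end{thm}

This is a restatement of two results. The first is that $U_q\g$ is isomorphic over $\C[[h]]$ to a twist of the quasi-Hopf algebra $U\g[[h]]$ with associator $Z(\hbar t_{12},\hbar t_{23})$, by an isomorphism and a twist which are trivial modulo $h$ (\cite{Dr1,Dr2}; see \cite{Ka}, \S XIX.4). The resulting tensor equivalence induces a frame. The second is that any two associators define structures on $U\g[[h]]$ which differ by a $\g$-invariant twist, that is, by a gauge transformation (\cite{Dr2}, Theorem A; see also \cite{LM}).

\section{Even associators (elementary version)}

\subsection{An involution}
For an invertible operator $x$, write $x^*=(x^T)^{-1}$. Since the decompositions $(\ref{ELR})$ are orthogonal, we have
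\begin{equation}\label{starcompatible}
(J\cdot\Phi)^*=J^*\cdot\Phi^*\ .
\end{equation}

\begin{lem}\label{lemorth}
For every associator, $\Phi_{\g}^*=\Phi(-ht_{12},-ht_{23})$. In particular, $\Phi_{\g}$ is orthogonal if $\Phi$ is even.
\end{lem}
\begin{proof}
The operators $t_{12}$ and $t_{23}$ are symmetric, so transposition reverses words in them. The inverse of a group-like series is its image under the antipode, which reverses words and changes the sign of every letter.
\end{proof}

\subsection{The frame of an even associator}

\begin{thm}\label{thmeven}
Let $\Phi$ be an even associator with coefficients in a field $K\subset\C$. There is a unique orthonormal frame $b$ such that
$$U_q^b=U\cdot\Phi(ht_{12},ht_{23})$$
on every space $E$. It is defined over $K$.
\end{thm}
\begin{proof}
Choose any orthonormal frame $b_0$, and write $\Phi_0=\Phi_{b_0}$. By Theorem \ref{thmDrinfeld} and $(\ref{changeframe})$, there is a gauge transformation $J$ with $J\cdot\Phi_0=\Phi_{\g}$. Both $\Phi_0$ and $\Phi_{\g}$ are orthogonal, the latter by Lemma \ref{lemorth}. Hence $(\ref{starcompatible})$ gives $J^*\cdot\Phi_0=\Phi_{\g}$ as well, and
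$$(J^*)^{-1}J=J^TJ$$
fixes $\Phi_0$. By Corollary \ref{corrigid}, $J^TJ=\partial u$ for some $u$. Each $u_\lambda$ has a unique square root in $1+h\C[[h]]$. Set
$$O=J\,\partial(u^{-1/2})\ .$$
Then $O^TO=1$ and $O\cdot\Phi_0=\Phi_{\g}$. The frame $b=b_0O^{-1}$ is orthonormal, and satisfies $\Phi_b=\Phi_{\g}$.

If $b'$ is another such frame, then $b^{-1}b'$ is an orthogonal gauge transformation which fixes $\Phi_{\g}$. By Corollary \ref{corrigid} it acts on each multiplicity space by a scalar. This scalar has square $1$ and is congruent to $1$ modulo $h$, so $b'=b$.

Finally, all the data other than $\Phi$ are defined over $\Q$. By uniqueness, $b$ is invariant under every automorphism of $\C$ over $K$, and so it is defined over $K$.
\end{proof}

\subsection{Multiplicity-free symbols}\label{sectmf}
Suppose that a left block $\mu$ and a right block $\nu$ of $E$ both have dimension one. Let $x,y\in E\otimes\R$ be unit vectors which span them. We call $(x,y)$ a \emph{multiplicity-free pair}. Its classical $6j$-symbol is $\langle y,x\rangle$. Its quantum $6j$-symbol is
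$$\langle y,x\rangle_q=\langle y,\Phi_b\,x\rangle\ ,$$
where $b$ is any orthonormal frame. This is the entry of $U^b_q$ indexed by $x$ and $y$. It does not depend on $b$, since all orthonormal frames agree on a multiplicity space of dimension one.

\begin{cor}\label{cormf}
For every even associator $\Phi$ and every multiplicity-free pair,
$$\langle y,\Phi(ht_{12},ht_{23})\,x\rangle=\langle y,x\rangle_q\ .$$
\end{cor}

Note that we do not assume $\langle y,x\rangle\neq0$.

\begin{rem}
For $\ssl_2$ there are no multiplicities. Hence all even associators have the same image in $U(\ssl_2)^{\otimes3}[[h]]$, and it acts on each $E$ by $U^{-1}U_q$.
\end{rem}

\begin{rem}
If all blocks of $E$ have dimension at most one, Corollary \ref{cormf} expresses $U_q$ by a universal formula in $U$ and the eigenvalues of $t_{12}$ and $t_{23}$. Suppose that two such classical Racah matrices are equal, possibly for different Lie algebras, and that the eigenvalues attached to their rows and to their columns agree up to additive constants. Then the two quantum Racah matrices are equal too.
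\end{rem}

\section{The rationalized associator (motivic version)}

\subsection{Reminders on motivic multiple zeta values}\label{sectmotivic}
Let $\Ho$ be the graded $\Q$-algebra of motivic multiple zeta values, and $\per:\Ho\rightarrow\R$ the period homomorphism. Let $Z^{\mm}\in\Ho\langle\langle A,B\rangle\rangle$ be the motivic version of $(\ref{Zdef})$. Its coefficients in degree $n$ span $\Ho_n$, and $\per\,Z^{\mm}=Z$. We shall use the following facts.

\begin{enumerate}
\item There is an isomorphism of graded algebras between $\Ho$ and the tensor product of $\Q[f_2]$ with the shuffle algebra on $f_3,f_5,\ldots$. It respects the Galois action, and sends $\zetam(k)$ to $f_k$ for $k=2,3,5,7,\ldots$ \cite{BrMT}. In particular, $\Ho$ is a polynomial algebra. The generators of the motivic Lie algebra act by derivations $\partial_3,\partial_5,\ldots$ of $\Ho$, which satisfy $\partial_k\zetam(l)=\delta_{kl}$, and whose common kernel is $\Q[\zetam(2)]$.

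\item The Galois action on $Z^{\mm}$ is given by Ihara's formula (\cite{DG}, \S5; \cite{BrSV}, \S4). With our conventions, which differ from those of \cite{BrSV} by the reversal of words and the sign of $B$, its infinitesimal form is
\begin{equation}\label{Ihara}
\partial_kZ^{\mm}=\sigma_k\,Z^{\mm}+D_k\,Z^{\mm}\ .
\end{equation}
Here $\sigma_k(A,B)$ is a rational Lie polynomial of degree $k$, and $D_k$ is the derivation such that $D_kA=0$ and $D_kB=[B,\sigma_k]$.

\item The associator relations are motivic (see \cite{An}, Chapter 25). That is, if $\LL^2=-24\,\zetam(2)$, then $Z^{\mm}(A/\LL,B/\LL)$ is an associator over $\Ho[\LL^{\pm1}]$, and each $\sigma_k$ lies in Drinfeld's Lie algebra $\mathfrak{grt}_1$.
\end{enumerate}

\subsection{Rationalizations}
\begin{defn}
A \emph{rationalization} is a homomorphism of graded algebras
$$\rho:\Ho\longrightarrow\Q[\zetam(2)]$$
which fixes $\zetam(2)$. The corresponding \emph{rationalized associator} is $Z_{\Q}=\per\,\rho(Z^{\mm})$.
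\end{defn}

To obtain one, choose homogeneous polynomial generators of $\Ho$ which include $\zetam(2)$, and send all the others to zero. This is the recipe of the introduction. Every rationalization vanishes in odd weights.

\begin{cor}\label{corconj}
For every rationalization, there is a unique orthonormal frame $b$ such that $U^b_q=U\cdot Z_{\Q}(\hbar t_{12},\hbar t_{23})$ on every space $E$. It is defined over $\Q$.
\end{cor}
\begin{proof}
Extend $\rho$ to $\Ho[\LL^{\pm1}]$ by $\rho(\LL)=\LL$. By fact (3), the series $\Phi=\rho(Z^{\mm})(A/\LL,B/\LL)$ is an associator. Since $\rho$ is graded, $\Phi$ is even and has rational coefficients. As $\per(\LL^2)=(2\pi i)^2$, we have $Z_{\Q}(\hbar A,\hbar B)=\Phi(hA,hB)$. Apply Theorem \ref{thmeven}.
\end{proof}

This proves Theorem \ref{thmA}.

\subsection{The Galois action on matrix coefficients}
Write $Z^{\mm}_{\g}=Z^{\mm}(\hbar t_{12},\hbar t_{23})$.

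\begin{lem}\label{lemGalois}
For every odd $k\geq3$, there is an element $j_k\in(U\g^{\otimes2})^{\g}$ such that $\sigma_k(t_{12},t_{23})=dj_k$. If we set $l_k=j_k^{1,2}+j_k^{12,3}$ and $r_k=j_k^{2,3}+j_k^{1,23}$, then
\begin{equation}\label{Galoismatrix}
\partial_kZ^{\mm}_{\g}=\hbar^k\big(r_k\,Z^{\mm}_{\g}-Z^{\mm}_{\g}\,l_k\big)\ .
\end{equation}
\end{lem}
\begin{proof}
The pentagon equation of $\mathfrak{grt}_1$ states that $\sigma_k(t_{12},t_{23})$ is a cocycle. Since $\sigma_k(B,A)=-\sigma_k(A,B)$, its antisymmetrization is proportional to
$$\sigma_k(t_{12},t_{23})+\sigma_k(t_{23},t_{13})+\sigma_k(t_{13},t_{12})\ .$$
This vanishes by the hexagon equation of $\mathfrak{grt}_1$, because $t_{12}+t_{23}+t_{13}$ commutes with each $t_{ij}$. Lemma \ref{lemcohom}, $ii)$ now provides $j_k$, and $\sigma_k(t_{12},t_{23})=r_k-l_k$.

The operator $l_k$ preserves the left blocks and so commutes with $t_{12}$. Likewise $r_k$ commutes with $t_{23}$. Therefore
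$$[l_k,t_{12}]=0\qquad\hbox{and}\qquad[l_k,t_{23}]=[t_{23},\sigma_k(t_{12},t_{23})]\ .$$
It follows that the substitution $(A,B)\mapsto(\hbar t_{12},\hbar t_{23})$ turns $D_k$ into the commutator with $\hbar^kl_k$. The right-hand side of $(\ref{Ihara})$ becomes
$\hbar^k(r_k-l_k)Z^{\mm}_{\g}+\hbar^k[l_k,Z^{\mm}_{\g}]$, which is $(\ref{Galoismatrix})$.
\end{proof}

\begin{defn}
Let $\tau_k(\lambda,\mu;\nu)\in\Q$ be the trace of $j_k$ on $M(\lambda,\mu;\nu)$. For a multiplicity-free pair $(x,y)$ as in \S\ref{sectmf}, set
\begin{equation}\label{ckdef}
c_k(x,y)=\tau_k(\lambda_2,\lambda_3;\nu)+\tau_k(\lambda_1,\nu;\lambda)-\tau_k(\lambda_1,\lambda_2;\mu)-\tau_k(\mu,\lambda_3;\lambda)\ .
\end{equation}
\end{defn}

\begin{thm}\label{thmfactor}
Let $(x,y)$ be a multiplicity-free pair. For every rationalization $\rho$,
\begin{equation}\label{motfactor}
\langle y,Z^{\mm}_{\g}\,x\rangle=\langle y,\rho(Z^{\mm}_{\g})\,x\rangle\ \exp\Big(\sum_{k\geq3\ \mathrm{odd}}c_k(x,y)\,\zetam(k)\,\hbar^k\Big)\ .
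\end{equation}
Consequently,
\begin{equation}\label{realfactor}
\langle y,Z(\hbar t_{12},\hbar t_{23})\,x\rangle=\langle y,x\rangle_q\ \exp\Big(\sum_{k\geq3\ \mathrm{odd}}c_k(x,y)\,\zeta(k)\,\hbar^k\Big)\ .
\end{equation}
\end{thm}
\begin{proof}
To prove $(\ref{motfactor})$ we may rescale $x$ and $y$ so that they are rational. Then $F=\langle y,Z^{\mm}_{\g}x\rangle$ lies in $\Ho[[\hbar]]$. The vector $x$ is an eigenvector of $l_k$. The vector $y$ is an eigenvector of $r_k^T$, since $r_k$ preserves every right block. Equation $(\ref{Galoismatrix})$ gives
$$\partial_kF=c_k(x,y)\,\hbar^kF\ .$$
The exponential $X$ in $(\ref{motfactor})$ satisfies the same equations, so $FX^{-1}$ is annihilated by every $\partial_k$. By fact (1), its coefficients lie in $\Q[\zetam(2)]$, and are therefore fixed by $\rho$. Since $\rho(X)=1$, we conclude that $FX^{-1}=\rho(F)$.

Equation $(\ref{realfactor})$ follows on taking periods, by Corollary \ref{corconj}.
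\end{proof}

\subsection{The single-valued associator}
Formula $(\ref{motfactor})$ has another specialization, which retains precisely the factor that rationalization discards. Brown \cite{BrSV} constructed a homomorphism $\Ho\rightarrow\R$, $\zetam\mapsto\zeta_{\sv}$, with $\zeta_{\sv}(2)=0$ and $\zeta_{\sv}(k)=2\zeta(k)$ for odd $k$. It sends $Z^{\mm}$ to Deligne's associator $W$. Applying it to $(\ref{motfactor})$ gives the following.

\begin{cor}
For every multiplicity-free pair,
$$\langle y,W(\hbar t_{12},\hbar t_{23})\,x\rangle=\langle y,x\rangle\ \exp\Big(2\sum_{k\geq3\ \mathrm{odd}}c_k(x,y)\,\zeta(k)\,\hbar^k\Big)\ .$$
\end{cor}

\subsection{Multiplicities}
In weights at most $7$, the algebra $\Ho$ is generated by single zeta values, and all rationalizations agree. The ambiguity in weight $8$ can be seen in representations.

\begin{prop}\label{propambiguous}
Let $\g=\ssl_N$ with $N\geq17$. There are two rationalizations, and a space $E$, for which the operators $Z_{\Q}(\hbar t_{12},\hbar t_{23})$ differ in order $\hbar^8$.
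\end{prop}
\begin{proof}
By fact (1), $\Ho$ has a polynomial generator in weight $8$. We can send it to $0$ or to $\zetam(2)^4$. The two series $Z_{\Q}$ then differ in degree $8$ by a non-zero polynomial $p(A,B)$, which is unchanged when scalars are added to $A$ and $B$.

Let $V$ be the standard module, and consider $V^{\otimes8}\otimes V\otimes V^{\otimes8}$. Label the middle factor by $0$, and the others by two disjoint sets $I$ and $I'$. Up to additive scalars, $t_{12}$ and $t_{23}$ act by the sums of transpositions $\sum_{i\in I}(0\,i)$ and $\sum_{i\in I'}(0\,i)$.

Given a word of length $8$ in $A,B$, choose distinct labels $i_1,\ldots,i_8$, with $i_s\in I$ if the $s$th letter is $A$, and $i_s\in I'$ otherwise. The $9$-cycle $(0\,i_1)\cdots(0\,i_8)$ has no other expression as a product of eight transpositions $(0\,i)$. Its coefficient in $p(t_{12},t_{23})$ is therefore the coefficient of the given word in $p$. The group algebra of the symmetric group on $17$ letters acts faithfully on $V^{\otimes17}$, so $p(t_{12},t_{23})\neq0$. It remains to decompose the two outer factors into irreducible modules.
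\end{proof}

Thus the frame in Corollary \ref{corconj} depends on $\rho$ in general, and the entries of $U\cdot Z^{\mm}_{\g}$ with multiplicities need not be polynomials in single zeta values.

\section{Gamma products for $\ssl_N$ and examples}

\subsection{A hypergeometric case}
The following is a form of the classical connection formula for the generalized hypergeometric equation.

\begin{lem}\label{lemhyp}
Let $A$ be a symmetric operator on a Euclidean space, and let $x$ be an eigenvector with eigenvalue $\alpha$. Let $P$ be the orthogonal projection onto a unit vector $y$, and let $\beta\in\R$. Let $\alpha_i$ and $\gamma_i$ be the eigenvalues of $A$ and of $A+\beta P$, counted with multiplicity. Then
\begin{equation}\label{hyp}
\langle y,Z(\hbar A,\hbar\beta P)\,x\rangle=\langle y,x\rangle\ \Gamma(1-\hbar\beta)\prod_i{\Gamma(1+\hbar(\alpha-\alpha_i))\over\Gamma(1+\hbar(\alpha-\gamma_i))}\ .
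\end{equation}
\end{lem}
\begin{proof}
Both sides are analytic near $\hbar=0$, so we may take $\hbar$ to be real and small. Write $G_0(z)x=z^{\hbar\alpha}\sum_{n\geq0}x_nz^n$, where $x_0=x$, and set $s_n=\langle y,x_0+\ldots+x_n\rangle$. Equation $(\ref{KZ})$ reads
$$(n+\hbar\alpha-\hbar A)\,x_n=-\hbar\beta\,s_{n-1}\,y\qquad(n\geq1)\ .$$
By the formula for the determinant of a perturbation of rank one,
$$s_n=s_{n-1}\big(1-\hbar\beta\langle y,(n+\hbar\alpha-\hbar A)^{-1}y\rangle\big)=s_{n-1}\prod_i{n+\hbar(\alpha-\gamma_i)\over n+\hbar(\alpha-\alpha_i)}\ .$$
Since $\sum\gamma_i-\sum\alpha_i=\beta$, Euler's product for the gamma function shows that $n^{\hbar\beta}s_n$ tends to $\langle y,x\rangle$ times the product over $i$ in $(\ref{hyp})$. Now
$$\langle y,G_0(z)x\rangle=z^{\hbar\alpha}(1-z)\sum_{n\geq0}s_nz^n\ ,$$
and $\sum_{n\geq 1}n^{-\hbar\beta}z^n\sim\Gamma(1-\hbar\beta)(1-z)^{\hbar\beta-1}$ as $z\rightarrow1$. Hence $(1-z)^{-\hbar\beta}\langle y,G_0(z)x\rangle$ tends to the right-hand side of $(\ref{hyp})$. It also tends to the left-hand side, because $G_0=G_1Z$ and $G_1=(1+O(1-z))(1-z)^{\hbar\beta P}$.
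\end{proof}

Write $\tau$ and $c$ for the sequences $(\tau_k)$ and $(c_k)$, indexed by odd $k\geq3$. For $m\in\Z$, let $\{m\}$ denote the sequence $(m^k/k)$. Note that $\{-m\}=-\{m\}$.

\begin{defn}
Let $\Go$ be the group of finite sums $\sum_{m\geq1}e_m\{m\}$ such that $e_m\in\Z$ and $\sum_m e_m\,m=0$.
\end{defn}

Recall that $\log\Gamma(1-s)=\gamma s+\sum_{k\geq2}\zeta(k)s^k/k$, where $\gamma$ is Euler's constant. If $c=\sum e_m\{m\}$ lies in $\Go$, we deduce that
\begin{equation}\label{gammaprod}
\exp\Big(\sum_{k\geq3\ \mathrm{odd}}c_k\,\zeta(k)\,\hbar^k\Big)=\prod_{m\geq1}\Big({\Gamma(1-m\hbar)\over\Gamma(1+m\hbar)}\Big)^{e_m/2}\ .
\end{equation}

\subsection{Reduction to the Pieri rule}\label{sectPieri}
Let $\g=\ssl_N$. From now on we label irreducible modules by partitions with at most $N$ rows, and view them as polynomial $\gl_N$-modules. We only consider spaces $M(\lambda,\mu;\nu)$ with $|\nu|=|\lambda|+|\mu|$. Every non-zero space $E$ for $\ssl_N$, together with its blocks, can be labelled in this way. The standard module is denoted by $\square$.

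We may replace $t$ by $\sum e_{ij}\otimes e_{ji}$, which differs from it by a scalar on each $V_\lambda\otimes V_\mu$. Its eigenvalue on the component $\nu$ is the sum of the contents of the boxes of $\nu$, minus the corresponding sums for $\lambda$ and $\mu$. Thus $t_{12},t_{13},t_{23}$ have integer eigenvalues on $E$, and their sum is an integer scalar. It follows that $t_{12}+t_{23}$ has integer eigenvalues as well.

\begin{lem}\label{lemPieri}
Let $m\geq1$, and let $(x,y)$ be a multiplicity-free pair with $\lambda_2=(m)$, $\lambda_3=\square$ and $\nu=(m+1)$. If $\langle y,x\rangle\neq0$, then $c(x,y)\in\Go$.
\end{lem}
\begin{proof}
The only possible right blocks are $(m+1)$ and $(m,1)$, on which $t_{23}$ has eigenvalues $m$ and $-1$. Thus $t_{23}+1=(m+1)P$, where $P$ is the projection onto $y$. Apply Lemma \ref{lemhyp} with $A=t_{12}$ and $\beta=m+1$. The series $\langle y,x\rangle_q$ is even in $\hbar$ by Corollary \ref{corconj}, and has non-zero constant term. Comparing the odd parts of the logarithms of $(\ref{realfactor})$ and $(\ref{hyp})$, we find that
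\begin{equation}\label{cPieri}
c(x,y)=\{\beta\}-\sum_i\{\alpha-\alpha_i\}+\sum_i\{\alpha-\gamma_i\}\ .
\end{equation}
All the arguments are integers, and their signed sum is $\beta+\sum\alpha_i-\sum\gamma_i=0$.
\end{proof}

Let $u$ be any function from partitions to sequences of rational numbers. We can add the scalar $u_\lambda+u_\mu-u_\nu$ to the action of $j=(j_k)$ on $M(\lambda,\mu;\nu)$ without changing $dj$ or $(\ref{ckdef})$. Call this a \emph{renormalization} of $j$.

\begin{prop}\label{propslN}
After a renormalization, $\tau(\lambda,\eta;\nu)\in\Go$ for all $\lambda,\eta,\nu$.
\end{prop}
\begin{proof}
Say that $\eta$ is \emph{good} if $\tau(\lambda,\eta;\nu)\in\Go$ for all $\lambda$ and $\nu$.

\emph{Step 1.} For each non-empty partition $\nu$, choose a partition $\nu^-$ obtained from it by removing one box. Take $u_\square=0$. By choosing first $u_\emptyset$, and then $u_\nu$ by induction on $|\nu|\geq2$, we can arrange that $\tau(\nu^-,\square;\nu)=0$ for all $\nu$.

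We show that $\tau(\lambda,\square;\nu)\in\Go$ by induction on $|\nu|$. Let $\lambda\neq\nu^-$ be obtained from $\nu$ by removing one box, and set $\kappa=\lambda\cap\nu^-$. The space $E(\kappa,\square,\square;\nu)$ has dimension two. Let $x,x'$ span its left blocks $\lambda,\nu^-$, and let $y$ span its right block $(2)$. By Young's orthogonal form, the squares of $\langle y,x\rangle$ and $\langle y,x'\rangle$ are $(d\pm1)/2d$, where $d\geq2$ is the difference of the contents of the two boxes of $\nu/\kappa$. They are non-zero, so by Lemma \ref{lemPieri} the group $\Go$ contains
$$c(x',y)-c(x,y)=\tau(\kappa,\square;\lambda)+\tau(\lambda,\square;\nu)-\tau(\kappa,\square;\nu^-)-\tau(\nu^-,\square;\nu)\ .$$
The first and third terms lie in $\Go$ by induction, and the last is zero. Hence $\square$ is good.

\emph{Step 2.} Suppose that $(m)$ is good, where $m\geq1$, and that $M(\lambda,(m+1);\nu)\neq0$. By the Pieri rule, the right block $(m+1)$ of $E(\lambda,(m),\square;\nu)$ is spanned by a single unit vector $y$, and every left block has dimension at most one. Choose a left block $\mu$ whose unit vector $x$ is not orthogonal to $y$. By Lemma \ref{lemPieri}, $\Go$ contains
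$$\tau((m),\square;(m+1))+\tau(\lambda,(m+1);\nu)-\tau(\lambda,(m);\mu)-\tau(\mu,\square;\nu)\ .$$
Hence $(m+1)$ is good. By induction, all partitions with one row are good.

\emph{Step 3.} Write $n$ for the dimension of a multiplicity space. The operator $dj_k=\sigma_k(t_{12},t_{23})$ is a sum of commutators, so its trace on $E$ is zero. This gives
\begin{multline}\label{traceid}
\sum_\mu\tau(\lambda_1,\lambda_2;\mu)\,n(\mu,\lambda_3;\lambda)+n(\lambda_1,\lambda_2;\mu)\,\tau(\mu,\lambda_3;\lambda)\\
=\sum_\nu\tau(\lambda_2,\lambda_3;\nu)\,n(\lambda_1,\nu;\lambda)+n(\lambda_2,\lambda_3;\nu)\,\tau(\lambda_1,\nu;\lambda)\ .
\end{multline}
For $\lambda_2=\emptyset$ and $\lambda_3=\square$ it yields $\tau(\lambda_1,\emptyset;\lambda_1)=\tau(\emptyset,\square;\square)$, which is zero. So $\emptyset$ is good.

Now let $\eta$ have $r\geq2$ rows, the last of length $m$. We use induction on $(r,m)$ in the lexicographic order. Let $\lambda_2$ be $\eta$ with its last row removed, and let $\lambda_3=(m)$. Both are good. By the Pieri rule, $\eta$ occurs exactly once in $V_{\lambda_2}\otimes V_{\lambda_3}$. Every other constituent has $r-1$ rows, or has $r$ rows and a shorter last row, and is therefore good. Thus every term of $(\ref{traceid})$ other than $\tau(\lambda_1,\eta;\lambda)$ lies in $\Go$, and $\eta$ is good.
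\end{proof}

It follows that $c(x,y)\in\Go$ for every multiplicity-free pair. Together with $(\ref{realfactor})$ and $(\ref{gammaprod})$, this completes the proof of Theorem \ref{thmB}. The three steps give an algorithm for computing the exponents $e_m$.

\subsection{Examples}\label{sectExamples}
Consider first the two-dimensional space of Step 1. After adding a scalar to $t_{12}$, its eigenvalues are $d$ and $0$. Those of $t_{12}+2P$ are then $d+1$ and $1$. For the eigenvector $x$ with eigenvalue $d$ we have $\langle y,x\rangle^2=(d-1)/2d$, and $(\ref{hyp})$ gives the example of the introduction. In this case
$$c(x,y)=\{2\}-\{1\}+\{d-1\}-\{d\}\ .$$
The identity $\Gamma(1+s)\Gamma(1-s)=\pi s/\sin\pi s$ confirms directly that the remaining even factor is $\sqrt{[d-1]/([2][d])}$.

For $\ssl_2$ the algorithm can be solved in closed form, and gives products of the kind found in \cite{ZF}. Label modules by their highest weights $a,b,p\geq0$, and write $S(n)=\{1\}+\ldots+\{n\}$.

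\begin{prop}
For $\g=\ssl_2$, formula $(\ref{ckdef})$ holds with $\tau$ replaced by
$$\tau'(a,b;p)=S(p)+S(p+1)-S(s+1)-S(s-a)-S(s-b)-S(s-p)\ ,$$
where $s=(a+b+p)/2$.
\end{prop}
\begin{proof}
Consider a pair as in Lemma \ref{lemPieri} in $E(a,m,1;p)$, and set $s=(a+m+1+p)/2$. If $\dim E=2$, then $(\ref{cPieri})$ gives
$$c(x,y)=\begin{cases}\{m+1\}+\{p+1\}-\{s-a\}-\{s+1\}&\hbox{if }\mu=p-1\ ,\\ \{m+1\}-\{p+1\}+\{s-m\}-\{s-p\}&\hbox{if }\mu=p+1\ .\end{cases}$$
If $\dim E=1$, then either $p=a+m+1$ and $\mu=p-1$, or $a=p+m+1$ and $\mu=p+1$. In these cases both sides vanish. Substituting $\tau'$ into $(\ref{ckdef})$ gives the same expressions.

We can therefore apply Steps 1 and 2 to $\delta=\tau-\tau'$, with $\Go$ replaced by the zero group. This gives a function $u$ on partitions such that
$$\delta(\lambda,(m);\nu)=u_\nu-u_\lambda-u_{(m)}$$
for $m\geq1$. The same holds for $m=0$, since $\tau(a,0;a)=\tau(0,1;1)$ by $(\ref{traceid})$, and $\tau'(a,0;a)=\tau'(0,1;1)=0$.

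Now $\delta$ depends only on $\ssl_2$-weights. Taking $m=1$ shows that $u_{\lambda+(1,1)}-u_\lambda$ is independent of $\lambda$. After subtracting a multiple of $|\lambda|$, the function $u$ also depends only on the $\ssl_2$-weight. Hence $\delta$ contributes nothing to $(\ref{ckdef})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} Y. Andr\'e, \emph{Une introduction aux motifs (motifs purs, motifs mixtes, p\'eriodes)}, Panoramas et Synth\`eses 17, Soc. Math. France, 2004.

\bibitem{BrMT} F. Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. 175 (2012), 949--976.

\bibitem{BrSV} F. Brown, \emph{Single-valued motivic periods and multiple zeta values}, Forum Math. Sigma 2 (2014), e25.

\bibitem{DG} P. Deligne and A. B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.

\bibitem{Dr1} V. G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. 1 (1990), 1419--1457.

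\bibitem{Dr2} V. G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad Math. J. 2 (1991), 829--860.

\bibitem{DR} J. M. Drummond and E. Ragoucy, \emph{Superstring amplitudes and the associator}, J. High Energy Phys. 08 (2013), 135.

\bibitem{En} B. Enriquez, \emph{On the Drinfeld generators of $\mathfrak{grt}_1(\mathbf k)$ and $\Gamma$-functions for associators}, Math. Res. Lett. 13 (2006), 231--243.

\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005), 581--642.

\bibitem{Ka} C. Kassel, \emph{Quantum groups}, Graduate Texts in Mathematics 155, Springer, 1995.

\bibitem{LNSS} E. Lanina, A. Novokhatnii, A. Sleptsov and R. Stepanov, \emph{On connection between associators and $6j$-symbols}, arXiv:2610.08044 (2026).

\bibitem{LM} T. Q. T. Le and J. Murakami, \emph{The universal Vassiliev--Kontsevich invariant for framed oriented links}, Compositio Math. 102 (1996), 41--64.

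\bibitem{MV} E. Mukhin and A. Varchenko, \emph{Remarks on critical points of phase functions and norms of Bethe vectors}, Adv. Stud. Pure Math. 27 (2000), 239--246.

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Symmetric invariant cocycles on the duals of $q$-deformations}, Adv. Math. 227 (2011), 146--169.

\bibitem{SS} O. Schlotterer and S. Stieberger, \emph{Motivic multiple zeta values and superstring amplitudes}, J. Phys. A 46 (2013), 475401.

\bibitem{TK} A. Tsuchiya and Y. Kanie, \emph{Vertex operators in conformal field theory on $\mathbb P^1$ and monodromy representations of braid group}, Adv. Stud. Pure Math. 16 (1988), 297--372.

\bibitem{ZF} A. B. Zamolodchikov and V. A. Fateev, \emph{Operator algebra and correlation functions in the two-dimensional $SU(2)\times SU(2)$ chiral Wess--Zumino model}, Sov. J. Nucl. Phys. 43 (1986), 657--664.

\end{thebibliography}

\end{document}
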